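\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\SC}{sc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Exit times and the inverse RSK correspondence\\ for infinite Gelfand--Tsetlin patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectra of the corners of an infinite GUE matrix have the law of the
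Gelfand--Tsetlin pattern that the Robinson--Schensted--Knuth (RSK)
correspondence assigns to a sequence of independent Brownian motions on
$[0,1]$. We prove that this one pattern almost surely determines all of the
Brownian motions, and we give the inverse map explicitly. More generally, RSK
is an isomorphism between a Bernoulli shift and promotion for every ergodic
central measure on integer or real patterns, that is, for every extreme
character of $U(\infty)$ and every ergodic unitarily invariant random Hermitian
matrix. The proof locates the time at which an optimal family of disjoint paths
leaves the first line.
\end{abstract}

\section{Introduction}

\subsection{The RSK and promotion maps on infinite patterns}

We begin with the definitions and the known results. A \emph{row} of length $n$
is a vector $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ of real numbers. We write
\[
\Lambda_k(\lambda)=\lambda_1+\dots+\lambda_k,\qquad
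|\lambda|=\Lambda_n(\lambda),\qquad
\lambda^*=(-\lambda_n,\dots,-\lambda_1).
\]
A row $\mu$ of length $n-1$ \emph{interlaces} with $\lambda$, written
$\mu\prec\lambda$, if $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for all $j$. An
\emph{infinite Gelfand--Tsetlin pattern} is a sequence
$P=(\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots)$ in which $\lambda^{(n)}$ has
length $n$. Its \emph{weights} are the numbers
$|\lambda^{(n)}|-|\lambda^{(n-1)}|$.

A probability measure on integer patterns, or on real patterns, is
\emph{central} if, for each $n$, the first $n-1$ rows are uniformly distributed
given the others. Such a measure is determined by the law of its weights. It is
\emph{ergodic} if its tail $\sigma$-algebra is trivial. The ergodic central
measures have i.i.d.\ weights, and the possible laws of a weight are as follows.
In both cases the parameter sequences are nonnegative and weakly decreasing, and
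the random ingredients are independent.

\begin{description}
\item[Case $\Z$.] For integer patterns the measures correspond to the extreme
characters of $U(\infty)$ \cite{Voi76,VK82,OO98}. A weight is distributed as
\[
\sum_j(a_j^++b_j^+)+N^+(1)-\sum_j(a_j^-+b_j^-)-N^-(1).
\]
Here $a_j^\pm$ is geometric on $\{0,1,\dots\}$ with mean $\alpha_j^\pm$, the
variable $b_j^\pm\in\{0,1\}$ has mean $\beta_j^\pm$, and $N^\pm$ is a Poisson
process on $[0,1]$ of rate $\gamma^\pm\ge0$. The four sequences are summable,
and $\beta_1^++\beta_1^-\le1$.

\item[Case $\R$.] For real patterns the measures are the laws of the spectra of
the corners of the ergodic unitarily invariant infinite Hermitian matrices
\cite{Pic91,OV96,Bar01}. Up to an additive constant, a weight is distributed as
\[
\sum_j(a_j^+-\alpha_j^+)+\sigma B(1)-\sum_j(a_j^--\alpha_j^-).
\]
Here $a_j^\pm$ is exponential with mean $\alpha_j^\pm$, the two sequences are
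square summable, $\sigma\ge0$, and $B$ is a standard Brownian motion on $[0,1]$.
The Gaussian unitary ensemble (GUE) is the case $\alpha^\pm=0$, $\sigma=1$.
\end{description}

We take the additive constant to be zero, and we assume $\beta_1^\pm<1$. Every
excluded measure is obtained from an included one by adding a constant to all
entries, so nothing is lost.

A \emph{letter} is the whole collection of ingredients:
$\xi=(a^\pm,b^\pm,N^\pm)$ in case $\Z$, and $\xi=(a^\pm,\sigma B)$ in case $\R$.
Let $\xi_1,\xi_2,\dots$ be independent letters. The ingredients of $\xi_i$ are
written $a_{ij}^\pm$, $b_{ij}^\pm$, $N_i^\pm$, $B_i$. The two maps that we study
are defined as follows.

\begin{itemize}
\item \emph{The RSK map.} We encode $\xi_i$ by a function $f_i$ on $[0,1]$ with
$f_i(0)=0$, called \emph{line} $i$. A \emph{block} with heights $(w_i)_{i\ge1}$
is a time interval during which each $f_i$ rises linearly by $w_i$ on a
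subinterval of its own and is otherwise constant. The subintervals are disjoint.
They occur in the order $i=1,2,3,\dots$ in a \emph{row block}, and in the order
$i=\dots,3,2,1$ in a \emph{column block}. Put $f_i^*(t)=f_i(1-t)-f_i(1)$. At
jumps we always take the right-continuous version.

In case $\Z$, the interval $[0,\frac12]$ consists of the row blocks with heights
$(a_{ij}^+)_i$ in the order $j=1,2,\dots$, then a \emph{zone} in which $f_i$ has
the increments of $N_i^+$, and then the column blocks with heights
$(b_{ij}^+)_i$ in the order $j=\dots,2,1$. The second half is fixed by requiring
that $f_i^*$ be built on $[0,\frac12]$ in the same way from $a^-,N^-,b^-$.

In case $\R$, the interval $[0,\frac13]$ consists of the row blocks with heights
$(a_{ij}^+)_i$ in the order $j=1,2,\dots$. During block $j$ we subtract from all
lines a common linear function that rises by $\alpha_j^+$. In the zone
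$[\frac13,\frac23]$ the line $f_i$ has the increments of $\sigma B_i$. Finally,
$f_i^*$ is built on $[0,\frac13]$ in the same way from $a^-$. By martingale
convergence, the lines are almost surely continuous.

In both cases we write $t(s)$ for the time in the zone that corresponds to
$s\in[0,1]$.

A \emph{$k$-path} is a left-continuous step function on $(0,1]$ whose values are
sets of lines $\pi(t)=\{\pi_1(t)<\dots<\pi_k(t)\}$, and whose \emph{components}
$\pi_h$ are weakly increasing. It \emph{collects} the amount
$\int\sum_{i\in\pi(t)}df_i(t)$. Define $\lambda^{[p,n]}$ by
\begin{equation}\label{eq:greene}
\Lambda_k\bigl(\lambda^{[p,n]}\bigr)=
\text{the largest amount collected by a $k$-path in the lines } p,\dots,n.
\end{equation}
Then $\RSK(\xi_1,\xi_2,\dots)$ is the pattern $(\lambda^{[1,n]})_{n\ge1}$.

\item \emph{The promotion map.} The pattern
$J(P)=(\mu^{(1)}\prec\mu^{(2)}\prec\cdots)$ is defined recursively by
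\begin{equation}\label{eq:promotion}
\mu^{(n-1)}_j=\min\bigl(\lambda^{(n)}_j,\mu^{(n-2)}_{j-1}\bigr)
+\max\bigl(\lambda^{(n)}_{j+1},\mu^{(n-2)}_j\bigr)-\lambda^{(n-1)}_j ,
\end{equation}
where entries that do not exist are omitted. Thus $J$ applies the Bender--Knuth
involutions to the rows $1,2,3,\dots$ in turn. Each of them reflects the entries
of one row within the intervals allowed by the two adjacent rows. If $P$ encodes
a semistandard tableau, then $J$ deletes the entries $1$, rectifies by jeu de
taquin, and lowers the other entries by one \cite{Gan80}.
\end{itemize}

The following statement is essentially classical; see \cite{Bar01,BGH13} for the
GUE and \cite{BBO05,DNV22} for RSK on paths. We recall its proof in
Section~\ref{sec:laws}.

\begin{theorem}[RSK is a homomorphism]\label{thm:hom}
The pattern $\RSK(\xi_1,\xi_2,\dots)$ is distributed according to the ergodic
central measure with the given parameters, and
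\[
J\bigl(\RSK(\xi_1,\xi_2,\dots)\bigr)=\RSK(\xi_2,\xi_3,\dots).
\]
\end{theorem}

\subsection{The inversion problem and key results}

With finitely many lines, the pattern is only half of the output of RSK. For
instance, it reduces $n$ Brownian motions to $\binom{n+1}{2}$ real numbers. The
inversion problem asks whether anything is still lost when there are infinitely
many lines.

For the Young graph, the analogue of Theorem~\ref{thm:hom} is due to Kerov and
Vershik \cite{KV86}. Their homomorphism was shown to be an isomorphism by Romik
and \'Sniady \cite{RS15} for the Plancherel measure, and by \'Sniady
\cite{Sni14} in general. Vershik \cite{Ver19} treats this as an instance of a
general \emph{distinguishability problem} for encodings of Bernoulli shifts by
paths in graded graphs. We solve the problem for the integer and the real
Gelfand--Tsetlin graphs.

Throughout the paper, once $n$ is given, $\lambda=\lambda^{(n)}$ denotes row $n$
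of $P$, and $\mu=\mu^{(n-1)}$ denotes row $n-1$ of $J(P)$. The first letter will
be read off from the discrepancy between these two rows.

We state the Gaussian case first. Let $\varphi_k(\mu)$ be the expected sum of
the $k$ largest eigenvalues of
\[
\begin{pmatrix} g& v^*\\ v&\operatorname{diag}(\mu)\end{pmatrix},
\]
where $g$ is a real standard Gaussian variable and $v$ is an independent
standard complex Gaussian vector.

\begin{theorem}[The GUE pattern determines its Brownian motions]\label{thm:gue}
Let $B_1,B_2,\dots$ be independent standard Brownian motions on $[0,1]$, and let
$P=\RSK(B_1,B_2,\dots)$. For every $s\in(0,1)$,
\[
B_1(s)=\lim_{n\to\infty}
\Bigl(\Lambda_{\lfloor sn\rfloor}(\lambda)-\varphi_{\lfloor sn\rfloor}(\mu)\Bigr)
\qquad\text{in }L^2 .
\]
The same formula applied to $J^{i-1}(P)$ gives $B_i(s)$.
\end{theorem}

For the general statement, put $D_c(\lambda)=\sum_j\max(\lambda_j-c,0)$ and
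\[
S_k^{(n)}=\Lambda_k(\lambda)-\Lambda_k(\mu),\qquad
T_c^{(n)}=D_c(\lambda)-D_c(\mu).
\]
Let $\SC$ denote the semicircle distribution on $[-2,2]$.

\begin{theorem}[RSK is an isomorphism]\label{thm:main}
For every ergodic central measure, in case $\Z$ and in case $\R$, the map $\RSK$
is an isomorphism between the shift on i.i.d.\ letters and promotion. Its
inverse is $\xi_i=\Psi(J^{i-1}(P))$, where $\xi_1=\Psi(P)$ is determined as
follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $k\ge1$, almost surely
$a_{11}^++\dots+a_{1k}^+=\lim_n S_k^{(n)}$.

\item In case $\Z$, for $c\ge1$, almost surely
$b_{1c}^+=\lim_n\bigl(T_{c-1}^{(n)}-T_c^{(n)}\bigr)$.

\item In case $\R$ with $\sigma>0$, let $s\in(0,1)$ and $k=\lfloor sn\rfloor$.
Then
\[
S_k^{(n)}-\E\bigl[S_k^{(n)}\bigm|\mu\bigr]\longrightarrow
\sum_j(a_{1j}^+-\alpha_j^+)+\sigma B_1(s)\qquad\text{in }L^2 .
\]

\item In case $\Z$ with $\gamma^+>0$, let $u\in(-2,2)$, $s=\SC([u,2])$ and
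$k=\#\{j:\mu_j-j>u\sqrt{\gamma^+n}\}$. Then
\[
S_k^{(n)}\longrightarrow\sum_j a_{1j}^++N_1^+(s)\qquad\text{in probability.}
\]

\item The ingredients with a minus sign are given by the same formulas, with the
signs exchanged, applied to the pattern with rows $(\lambda^{(n)})^*$.
\end{enumerate}
\end{theorem}

\subsection{Related inversion theorems}

Suppose that only finitely many parameters are nonzero, and that they all belong
to $\alpha^+$ or all to $\beta^+$. After exchanging lines and time, the problem
is then the inversion of a Pitman transform in finite dimension, which is well
understood \cite{BBO05,DNV22}; see also \cite{Sni14,VT21}. The case in which
only $\gamma^+$ is nonzero is a close relative of the theorem of \cite{RS15}.
Our order of blocks on $[0,\frac12]$ is that of \'Sniady's jeu de taquin
alphabet \cite{Sni14}. To our knowledge, the problem was open for the GUE and
for general parameters.

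Vershik and Petrov \cite{VP22} relate central measures with distinct
frequencies to Bernoulli measures in another way, by restriction to a subset of
paths, and they point out that the GUE behaves quite differently. Erd\H{o}s and
Schr\"oder \cite{ES18} prove a central limit theorem for the difference between
the linear statistics of a Wigner matrix and of its minor. That is a limit in
law, whereas inversion requires a limit on the original probability space.
Dauvergne and Vir\'ag \cite{DV24} invert a different limit of RSK, which
involves the directed landscape.

Two of our techniques have clear precedents. We test RSK on many points placed
on one line, as in the proof of asymptotic determinism in \cite{RS15}. We locate
an exit time by changing the drift of the boundary line, a device familiar from
stationary last passage percolation \cite{CG06}.

\subsection{Structure of the paper}

Section~\ref{sec:paths} is deterministic. It expresses $S_k^{(n)}$ as a maximum
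over exit times and proves two inequalities for blocks. Section~\ref{sec:laws}
collects facts about central measures. Section~\ref{sec:brownian} recovers the
blocks and the Brownian zone, and Section~\ref{sec:poisson} recovers the Poisson
zone. The two theorems are deduced in Section~\ref{subsec:proofs}.
Section~\ref{sec:open} lists some questions that remain.

\section{Paths, exit times, and blocks}\label{sec:paths}

In this section the letters are fixed. We discard a null set, so that in case
$\R$ the lines are continuous, and in case $\Z$ each line makes finitely many
steps and no two lines jump together.

\subsection{Basic properties of the RSK map}

\begin{lemma}[Promotion and reflection]\label{lem:basic}
The rows $\lambda^{[1,n]}$ form a pattern $P$, and row $n-1$ of $J(P)$ is
$\lambda^{[2,n]}$. Replacing every $f_i$ by $f_i^*$ replaces each
$\lambda^{[p,n]}$ by $(\lambda^{[p,n]})^*$.
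\end{lemma}

\begin{proof}
A jump may be replaced by a linear piece on an inserted time interval without
changing \eqref{eq:greene}. We may therefore assume that $f=(f_1,\dots,f_n)$ is
continuous.

If $f$ makes unit steps in the coordinate directions, it encodes a word. By
Greene's theorem \cite{Gre74}, the rows $\lambda^{[1,m]}$ then encode the
insertion tableau of this word. Deleting the letter $1$ from the word amounts to
deleting it from the tableau and rectifying. This proves the first two claims
for words.

These claims are preserved by scaling, by time changes, and by adding a common
function to all lines. They are also preserved by uniform limits, since a path
has a bounded number of jumps. Every continuous $f$ is obtained from words by
these operations.

Finally, taking complements and reversing time turns $k$-paths into
$(n-k)$-paths. So the maximum \eqref{eq:greene} for $f^*$ equals
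$\Lambda_{n-k}(\lambda^{[1,n]})-|\lambda^{[1,n]}|$, which is the last claim.
\end{proof}

From now on $\lambda=\lambda^{[1,n]}$ and $\mu=\lambda^{[2,n]}$. In particular,
$\mu$ does not depend on the first letter, and $|\lambda|-|\mu|=f_1(1)$.

\begin{lemma}[Monotonicity in the number of lines]\label{lem:monotone}
The sequence $(S_k^{(n)})_{n>k}$ is weakly decreasing, and the sequence
$(T_c^{(n)})_{n\ge2}$ is weakly increasing.
\end{lemma}

\begin{proof}
Put $\lambda'=\lambda^{[1,n-1]}$ and $\mu'=\lambda^{[2,n-1]}$. For
$1\le j\le n-1$, let
\[
y_j=\min(\lambda_j,\mu'_{j-1}),\qquad z_j=\max(\lambda_{j+1},\mu'_j).
\]
By \eqref{eq:promotion}, the numbers $\lambda'_j$ and $\mu_j$ lie in $[z_j,y_j]$
and have sum $y_j+z_j$. Moreover $y_1=\lambda_1$, $z_{n-1}=\lambda_n$, and the
pair $(z_j,y_{j+1})$ is a rearrangement of $(\lambda_{j+1},\mu'_j)$.

Summing over $j\le k$, where $k\le n-2$, gives
\[
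\Lambda_k(\lambda')+\Lambda_k(\mu)
=\Lambda_k(\lambda)+\Lambda_{k-1}(\mu')+z_k
\ge\Lambda_k(\lambda)+\Lambda_k(\mu').
\]
This is the first claim. Convexity of $x\mapsto\max(x-c,0)$ gives
$D_c(\lambda')+D_c(\mu)\le D_c(\lambda)+D_c(\mu')$, which is the second.
\end{proof}

\subsection{The exit time}

A $k$-path in the lines $1,\dots,n$ contains line $1$ exactly on an interval
$(0,\tau]$. We call $\tau\in[0,1]$ its \emph{exit time}. For $1\le k\le n-1$,
let $H_k(\tau)$ be the supremum, over $k$-paths with exit time $\tau$, of the
amount collected from the lines $2,\dots,n$. The \emph{cost} of exiting at time
$\tau$ is
\[
U_k(\tau)=\Lambda_k(\mu)-H_k(\tau).
\]
It does not depend on the first letter, and $U_k(0)=0$. Sorting paths by their
exit times gives
\begin{equation}\label{eq:variational}
S_k^{(n)}=\sup_{0\le\tau\le1}\bigl(f_1(\tau)-U_k(\tau)\bigr).
\end{equation}
The supremum is attained at the exit time of any optimal path.

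\begin{lemma}[The cost in the integer case]\label{lem:cost}
In case $\Z$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U_k$ is weakly increasing on $[0,\frac12]$;
\item $U_k(\tau)\ge\mu_k$ for $\tau\ge\frac12$, with equality at $\tau=1$;
\item if $f_1\equiv0$, then $\lambda$ is obtained from $\mu$ by inserting a
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau<\tau'\le\frac12$, and let $\pi$ have exit time $\tau'$. After time
$\tau$, replace each component $\pi_h$ by $\max(\pi_h,h+1)$. The result is a
$k$-path with exit time $\tau$. It differs from $\pi$ only on $(\tau,\tau']$,
where line $1$ is exchanged for the lowest unoccupied line. All lines are weakly
increasing there, so $H_k(\tau)\ge H_k(\tau')$. This proves (i).

If $\tau\ge\frac12$, the lowest component collects a nonpositive amount from the
lines $2,\dots,n$. The other components form a $(k-1)$-path in those lines.
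Hence $H_k(\tau)\le\Lambda_{k-1}(\mu)$, with equality at $\tau=1$. This proves
(ii).

If $f_1\equiv0$, then (i), (ii) and \eqref{eq:variational} give
$\Lambda_k(\lambda)=\max(\Lambda_k(\mu),\Lambda_{k-1}(\mu))$ for $k<n$. Together
with $|\lambda|=|\mu|$, this proves (iii).
\end{proof}

\subsection{Two inequalities for blocks}

\begin{lemma}[Row blocks]\label{lem:row}
In both cases, $S_k^{(n)}\ge a_{11}^++\dots+a_{1k}^+$ for $1\le k<n$.
\end{lemma}

\begin{proof}
A function common to all lines contributes the same amount to every $k$-path, so
we ignore the compensating drifts in the first $k$ blocks.

Consider a path that enters a row block with heights $(w_i)$ in the position $I$
and leaves it in the position $I'$. It collects at most the sum of the $w_i$
over $i\in\bigcup_h[I_h,I'_h]$. This bound is attained: move the components one
at a time, lowest first, letting each follow the rising line and push the higher
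components ahead of it when necessary.

Take an optimal $k$-path in the lines $2,\dots,n$. Let $I^0$ be its initial
position and $I^j$ its position at the end of block $j$. For $0\le j\le k$, put
\[
\widetilde I^{\,j}_h=
\begin{cases} h&\text{if }h\le k-j,\\ I^j_h&\text{if }h>k-j.\end{cases}
\]
These positions increase with $j$, and $\widetilde I^{\,k}=I^k$. For
$1\le j\le k$,
\[
\bigcup_h\bigl[\widetilde I^{\,j-1}_h,\widetilde I^{\,j}_h\bigr]
=\bigl[1,I^j_{k-j+1}\bigr]\cup\bigcup_{h>k-j+1}\bigl[I^{j-1}_h,I^j_h\bigr].
\]
This set contains line $1$ and all of $\bigcup_h[I^{j-1}_h,I^j_h]$. Follow the
new positions optimally through the first $k$ blocks, and the old path
afterwards. The new path gains at least $a_{1j}^+$ in block $j$.
\end{proof}

In case $\Z$, put $t_0=\frac12$. For $c\ge1$, let $t_c$ be the time at which the
column block with heights $(b_{ic}^+)_i$ begins. Thus $[t_c,\frac12]$ consists
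of $c$ column blocks, and $b_{1c}^+=f_1(t_{c-1})-f_1(t_c)$.

\begin{lemma}[Column blocks]\label{lem:column}
In case $\Z$, we have $T_c^{(n)}\le f_1(t_c)$ for $c=0,1,2,\dots$.
\end{lemma}

\begin{proof}
We use the identity $D_c(\lambda)=\max_{k\ge0}(\Lambda_k(\lambda)-ck)$. Take an
optimal $k$-path in the lines $1,\dots,n$, where $k\ge1$, and let $\tau$ be its
exit time.

If $\tau<t_c$, then $k<n$, and Lemma~\ref{lem:cost}(i) gives
$\Lambda_k(\lambda)\le f_1(t_c)+\Lambda_k(\mu)$.

Suppose that $\tau\ge t_c$. A component cannot move down, so it collects at most
$1$ in each column block. It collects a nonpositive amount after time $\frac12$.
The lowest component therefore collects at most $f_1(t_c)+c$, and deleting it
gives $\Lambda_k(\lambda)\le f_1(t_c)+c+\Lambda_{k-1}(\mu)$.

Either way, $\Lambda_k(\lambda)-ck\le f_1(t_c)+D_c(\mu)$. For $k=0$ this is
trivial.
\end{proof}

\section{Central measures and consecutive rows}\label{sec:laws}

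From now on the letters are random.

\subsection{Proof of Theorem~\ref{thm:hom}}

The intertwining relation follows from Lemma~\ref{lem:basic}. The weights of the
pattern are the variables $f_n(1)$, which have the required law. It remains to
check centrality.

In case $\Z$, fix $n$ and condition on the total number of unit steps made by
the first $n$ lines in each block and zone. All sequences of steps with these
totals are equally likely. They form a finite $\mathfrak{gl}_n$-crystal, namely
a tensor product of symmetric powers (row blocks), tensor powers (zones) and
exterior powers (column blocks) of the standard crystal and of its dual. For
$m\le n$, the row $\lambda^{[1,m]}$ is the highest weight of the
$\mathfrak{gl}_m$-component of the sequence. For words this is Greene's theorem,
and in general it is the path formula for the Pitman transform \cite{BBO05}.
These highest weights identify a connected crystal of highest weight $\lambda$
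with the set of integer patterns ending in $\lambda$. The measure is therefore
central.

Case $\R$ follows by the usual passage to the limit, as in \cite{Bar01}.
Rescaled geometric variables converge to exponential ones, and a rescaled
compensated Poisson process converges to Brownian motion. The rescaled uniform
measures on integer patterns converge to the laws of the corner spectra of
uniformly conjugated matrices, and these laws depend continuously on the last
row. Since \eqref{eq:greene} is continuous in the uniform norm, centrality
passes to the limit. A second limit allows infinitely many blocks. \qed

\subsection{Laws of large numbers}

We use the following almost sure limits, from \cite{VK82,OO98} in case $\Z$ and
from \cite{OV96} in case $\R$. In both cases, for fixed $k$,
\begin{equation}\label{eq:lln-row}
\tfrac1n\Lambda_k(\lambda^{(n)})\longrightarrow\alpha_1^++\dots+\alpha_k^+ .
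\end{equation}
In case $\Z$, for a fixed integer $c\ge0$,
\begin{equation}\label{eq:lln-column}
\tfrac1nD_c(\lambda^{(n)})\longrightarrow
\sum_j\alpha_j^++\gamma^++\sum_{j>c}\beta_j^+=\E f_1(t_c).
\end{equation}
The same limits hold for $(\lambda^{(n)})^*$ with the signs exchanged. In
particular, in case $\Z$ the proportions of positive and of negative entries
tend to $\beta_1^+$ and $\beta_1^-$.

The limits also hold in $L^1$. Indeed, in case $\Z$ the quantities
$|\Lambda_k|$ and $D_c$ are bounded by the sum of the total variations of $n$
lines. In case $\R$ the matrix entries have finite variance, so
$\E\sum_j(\lambda_j^{(n)})^2=O(n^2)$.

\subsection{The law of the pair $(\mu,\lambda)$}

The Bender--Knuth involutions preserve the uniform measure on patterns with a
given last row. By \eqref{eq:promotion}, it follows that
\begin{equation}\label{eq:pair}
(\mu,\lambda)\ \text{has the same law as}\ (\lambda^{(n-1)},\lambda^{(n)}).
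\end{equation}

\begin{lemma}[Positive correlation]\label{lem:fkg}
In case $\R$ with $\sigma>0$, almost surely
\[
\Cov\bigl(\Lambda_k(\lambda),\,|\lambda|-\Lambda_k(\lambda)\bigm|\mu\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pair} we may take $\mu=\lambda^{(n-1)}$. Since $\sigma>0$, every
row has distinct entries almost surely. Let $\mathcal G_m$ be generated by $\mu$
and the rows $\lambda^{(m)},\lambda^{(m+1)},\dots$, where $m>n$. Given
$\mathcal G_m$, the rows $n,\dots,m-1$ are uniformly distributed on a polytope
that is closed under coordinatewise maximum and minimum. Both functions in the
statement are increasing. By the continuous FKG inequality \cite{KR80}, their
covariance given $\mathcal G_m$ is nonnegative.

By reverse martingale convergence, it suffices to show that
$\bigcap_m\mathcal G_m$ is generated by $\mu$ up to null sets. Consider the
product of the laws of $\mu$ and of $(\lambda^{(m)})_{m\ge n}$. Under this
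product measure the assertion follows from independence and tail triviality.
The true joint law is absolutely continuous with respect to the product measure,
because $\mu$ has a Lebesgue density given the later rows. So the assertion
holds under the true law as well.
\end{proof}

\section{Recovery of the blocks and of the Brownian zone}\label{sec:brownian}

\subsection{The inequalities for blocks become equalities}

\begin{proposition}[Recovery of the blocks]\label{prop:blocks}
Almost surely $S_k^{(n)}\to a_{11}^++\dots+a_{1k}^+$. In case $\Z$, almost
surely $T_c^{(n)}\to f_1(t_c)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:monotone} and~\ref{lem:row}, the sequence $S_k^{(n)}$
decreases to a limit $S\ge a_{11}^++\dots+a_{1k}^+$. We have
\[
\E S_k^{(n)}=\E\Lambda_k(\lambda^{(n)})-\E\Lambda_k(\lambda^{(n-1)}).
\]
Taking Ces\`aro means and using \eqref{eq:lln-row}, we get
$\E S=\alpha_1^++\dots+\alpha_k^+$. This is also the mean of the lower bound, so
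equality holds almost surely. The second claim follows in the same way from
Lemmas~\ref{lem:monotone} and~\ref{lem:column} and from \eqref{eq:lln-column}.
\end{proof}

\subsection{Comparison with the matrix model}

For the rest of this section we are in case $\R$ with $\sigma>0$. By scaling we
take $\sigma=1$. Fix $s\in(0,1)$, and put
\[
k=\lfloor sn\rfloor,\qquad X_n=S_k^{(n)}-\E\bigl[S_k^{(n)}\bigm|\mu\bigr].
\]
The variable $f_1(1)=|\lambda|-|\mu|$ is centered and independent of $\mu$.
Lemma~\ref{lem:fkg} therefore gives
\begin{equation}\label{eq:fkg}
\E\bigl[X_n(f_1(1)-X_n)\bigr]\ge0 .
\end{equation}
By the Cauchy--Schwarz inequality, $\E X_n^2\le\E f_1(1)^2$. In particular, the
sequence $X_n$ is tight.

\begin{lemma}[Dependence on the Brownian endpoint]\label{lem:matrix}
If $(X,G)$ is a subsequential limit in law of $(X_n,B_1(1))$, then $X-sG$ is
independent of $G$.
\end{lemma}

\begin{proof}
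\textbf{Step 1: Expressing $B_1(1)$ through $(\mu,\lambda)$.}
For $j<n/2$, put
\[
\Gamma_{n,j}=\sum_{j<i\le n-j}\lambda_i-\sum_{j<i\le n-1-j}\mu_i
+\sum_{i\le j}(\alpha_i^+-\alpha_i^-).
\]
Apply Proposition~\ref{prop:blocks} to the lines $f_i$ and to the lines $f_i^*$.
For fixed $j$, it gives the almost sure limit
\[
\Gamma_{n,j}\longrightarrow
B_1(1)+\sum_{i>j}(a_{1i}^+-\alpha_i^+)-\sum_{i>j}(a_{1i}^--\alpha_i^-).
\]
The two tails vanish as $j\to\infty$. We can therefore choose $j_n\le\sqrt n$
such that $\Gamma_n=\Gamma_{n,j_n}$ tends to $B_1(1)$ in probability. It
suffices to study the law of $(X_n,\Gamma_n)$, which is a function of
$(\mu,\lambda)$.

\medskip\noindent
\textbf{Step 2: Varying one matrix entry.}
By \eqref{eq:pair}, we may realize $\lambda$ as the spectrum of a unitarily
invariant $n\times n$ matrix $M$, and $\mu$ as the spectrum of $M$ with its
first row and column deleted. The matrix $M$ is the sum of a GUE matrix and an
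independent matrix \cite{OV96}. Let $G$ be the $(1,1)$ entry of the GUE summand.
It is a standard Gaussian variable, independent of all the other data.

Replace $G$ by a real parameter $g$, keeping the other data fixed. Then $\mu$
does not change. Each $\lambda_i$ is a Lipschitz function of $g$, with
derivative $|v_i(1)|^2$ almost everywhere, where $v_i$ is the corresponding unit
eigenvector. Hence
\[
\frac{dX_n}{dg}=\sum_{i\le k}|v_i(1)|^2,\qquad
\frac{d\Gamma_n}{dg}=\sum_{j_n<i\le n-j_n}|v_i(1)|^2 .
\]
At $g=G$, unitary invariance makes $(|v_i(1)|^2)_{i\le n}$ uniform on the
simplex. So the two derivatives at $g=G$ tend in $L^1$ to $s$ and to $1$. The
Gaussian density is bounded below on compact sets. Thus, for every $K$,
\[
\E\int_{-K}^K\Bigl(\Bigl|\frac{dX_n}{dg}-s\Bigr|
+\Bigl|\frac{d\Gamma_n}{dg}-1\Bigr|\Bigr)\,dg\longrightarrow0 .
\]

\medskip\noindent
\textbf{Step 3: Conclusion.}
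Let $(Y_n,Z_n)$ be the value of $(X_n,\Gamma_n)$ at $g=0$. It is independent of
$G$, and Step~2 gives
\[
X_n-sG-Y_n\to0,\qquad\Gamma_n-G-Z_n\to0
\]
in probability. By Step~1, the sum $G+Z_n$ converges in law to a standard
Gaussian variable. So the characteristic function of $Z_n$ tends to $1$, and
$Z_n\to0$ in probability. The pair $(X_n,\Gamma_n)$ therefore has the same
subsequential limits as $(sG+Y_n,G)$.
\end{proof}

\subsection{Localization of the exit time}

Let $\tau_n$ be the exit time of an optimal $k$-path in the lines $1,\dots,n$.

\begin{lemma}[The exit time is asymptotically deterministic]\label{lem:exit}
We have $\tau_n\to t(s)$ in probability.
\end{lemma}

\begin{proof}
Let $\kappa(t)$ be $3t-1$ truncated to $[0,1]$. We must show that
$\kappa(\tau_n)\to s$. We may work along a subsequence on which $(X_n,B_1(1))$
converges in law to $(X,G)$.

Adding a drift $\theta$ to $B_1$ adds $\theta\kappa$ to $f_1$. It changes
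neither $\mu$ nor $U_k$. Let $X_n^\theta$ be the resulting value of $X_n$. By
\eqref{eq:variational},
\begin{equation}\label{eq:convex}
X_n^\theta\ge X_n+\theta\kappa(\tau_n).
\end{equation}
By the Cameron--Martin formula and Lemma~\ref{lem:matrix}, for every $y$,
\begin{align*}
\limsup_n\Prob(X_n^\theta\ge y)
&=\limsup_n\E\bigl[\mathbf 1_{X_n\ge y}\,e^{\theta B_1(1)-\theta^2/2}\bigr]\\
&\le\E\bigl[\mathbf 1_{X\ge y}\,e^{\theta G-\theta^2/2}\bigr]
=\Prob(X+\theta s\ge y).
\end{align*}

Fix $\delta>0$. If $\theta(\kappa(\tau_n)-s)\ge2\delta|\theta|$, then
\eqref{eq:convex} forces $X_n\le-\delta|\theta|$ or
$X_n^\theta\ge\theta s+\delta|\theta|$. Hence, for $\theta\ne0$,
\[
\limsup_n\Prob\bigl(\theta(\kappa(\tau_n)-s)\ge2\delta|\theta|\bigr)
\le\Prob\bigl(|X|\ge\delta|\theta|\bigr).
\]
The event on the left depends only on the sign of $\theta$. Letting
$\theta\to+\infty$ and $\theta\to-\infty$ completes the proof.
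\end{proof}

\subsection{The contribution of the other lines}

Lemma~\ref{lem:exit} determines how $S_k^{(n)}$ depends on the first line. The
other lines could still add a noise that hides $f_1(t(s))$. Positive correlation
rules this out.

\begin{proposition}[Recovery of the Brownian zone]\label{prop:brownian}
We have $X_n\to f_1(t(s))$ in $L^2$.
\end{proposition}

\begin{proof}
Write $t=t(s)$. Replace the first letter by an independent copy, and denote the
new values of $f_1,X_n,\tau_n$ by $f_1',X_n',\tau_n'$. By
\eqref{eq:variational},
\[
(f_1-f_1')(\tau_n')\le X_n-X_n'\le(f_1-f_1')(\tau_n).
\]
Both bounds tend to $(f_1-f_1')(t)$ in probability, by Lemma~\ref{lem:exit} and
continuity. They also converge in $L^2$, because $\sup|f_1|\in L^2$ by Doob's
inequality and square summability. It follows that
\[
X_n=f_1(t)+W_n+\varepsilon_n,\qquad
W_n=\E[X_n\mid\xi_2,\dots,\xi_n],\qquad \E\varepsilon_n^2\to0 .
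\]

The variables $f_1(t)$, $f_1(1)-f_1(t)$ and $W_n$ are independent, centered, and
bounded in $L^2$. So \eqref{eq:fkg} becomes
\[
0\le\E\bigl[(f_1(t)+W_n)(f_1(1)-f_1(t)-W_n)\bigr]+o(1)=-\E W_n^2+o(1).
\]
Hence $W_n\to0$ in $L^2$.
\end{proof}

\section{Recovery of the Poisson zone}\label{sec:poisson}

In this section we are in case $\Z$ with $\gamma=\gamma^+>0$, and we put
$R=\sqrt{\gamma n}$. The numbers $u$, $s$ and $k$ are as in
Theorem~\ref{thm:main}(d). Note that $k$ is independent of the first letter.
Limits of random quantities are in probability unless stated otherwise.

\subsection{The limit shape at scale $\sqrt n$}

Let $\lambda^+$ be the Young diagram formed by the positive entries of
$\lambda$. Let $\Omega\subset[0,2]^2$ be the Logan--Shepp--Vershik--Kerov
region, normalized to have area $1$.

\begin{lemma}[Limit shape]\label{lem:shape}
Inside every bounded square, the symmetric difference of $R^{-1}\lambda^+$ and
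$\Omega$ has area tending to zero.
\end{lemma}

\begin{proof}
Let $\nu$ be the RSK shape of the word formed by the jumps of
$N_1^+,\dots,N_n^+$. This word has about $R^2$ independent uniform letters from
an alphabet of size $n\gg R$. Hence $R^{-1}\nu$ converges to $\Omega$
\cite{Bia01}. In particular, for $x>0$, the quantity $R^{-2}D_{xR}(\nu)$ tends
to the area $d(x)$ of the part of $\Omega$ to the right of $x$. We compare
$D_{xR}(\lambda)$ with $D_{xR}(\nu)$. Fix an integer $q$.

An $h$-path collects at most $\Lambda_h(\nu)$ in the zone, at most $qh$ on
$[t_q,\frac12]$, and a nonpositive amount afterwards. Therefore
\[
D_{xR}(\lambda)\le D_{xR-q}(\nu)
+\sum_{i\le n}\Bigl(\sum_ja_{ij}^++\sum_{j>q}b_{ij}^+\Bigr).
\]

For a lower bound, note that each row block is a weakly increasing word. By
Greene's theorem, some $(h+q)$-path collects from the first $q$ row blocks and
the zone at least $\Lambda_h(\nu)$ plus the total height of those blocks. Let
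this path rest during the other blocks of $[0,\frac12]$, and occupy the top
$h+q$ lines afterwards. This gives
\[
\Lambda_{h+q}(\lambda)\ge\Lambda_h(\nu)+\sum_{i\le n}\sum_{j\le q}a_{ij}^+
-\sum_{n-h-q<i\le n}\bigl(f_i(\tfrac12)-f_i(1)\bigr).
\]
Take $h=\#\{j:\nu_j>xR\}$. Then $h=O(R)$ with probability tending to one, so the
last sum is $o(n)$.

Letting $n\to\infty$ and then $q\to\infty$ in the two bounds, we obtain
\[
R^{-2}D_{xR}(\lambda)\longrightarrow d(x)+\gamma^{-1}\sum_j\alpha_j^+
\qquad(x>0).
\]
These are convex functions of $x$ with a differentiable limit, so their
derivatives converge as well. Thus $R^{-1}\#\{j:\lambda_j>xR\}$ tends to the
height of $\Omega$ at $x$, which proves the lemma.
\end{proof}

Fix $\delta>0$ with $|u|<2-\delta$. The region $\Omega$ contains a thin
rectangle of length $2-\delta/3$ along each axis. So there is $\eta>0$ such
that, with probability tending to one,
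\begin{equation}\label{eq:good}
\lambda_j-j\ge-(2-\delta)R\ \Longrightarrow\ \lambda_j\ge\eta R,
\qquad
\lambda_j-j\le(2-\delta)R\ \Longrightarrow\ j\ge\eta R
\end{equation}
for all $j$. The same applies to $\mu$. In particular, $k\to\infty$ and
$\mu_k\to\infty$.

\subsection{Ratios of dimensions}

Since $\beta_1^+<1$, the row $\lambda$ has a nonpositive entry with probability
tending to one. Let $\lambda^\flat$ be $\lambda$ with its first nonpositive
entry deleted. For $1\le j\le n-1$, put
\[
l_j=\lambda^\flat_j-j,\qquad
\rho_j=\prod_{i\ne j}\frac{l_j-1-l_i}{l_j-l_i}\ge0 .
\]

Write $\Dim(\cdot)$ for the number of integer patterns ending in a given row.
Let $A$ be a set of indices with $\rho_j>0$, and let $\lambda^\flat_A$ be
obtained from $\lambda^\flat$ by lowering the entries indexed by $A$ by one.
Weyl's dimension formula gives
\begin{equation}\label{eq:weyl}
\frac{\Dim\lambda^\flat_A}{\Dim\lambda^\flat}
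=\prod_{j\in A}\rho_j\prod_{\substack{i,j\in A\\ i<j}}
\Bigl(1-\frac1{(l_i-l_j)^2}\Bigr)^{-1}\ge\prod_{j\in A}\rho_j .
\end{equation}

\begin{lemma}[Semicircle law for the ratios]\label{lem:ratios}
The measures $\sum_j\rho_j\delta_{l_j/R}$ converge vaguely to $\gamma\SC$.
\end{lemma}

\begin{proof}
Consider the rational function
\[
Q(z)=\prod_{j=1}^{n-1}\frac{z-1-l_j}{z-l_j}=1+\sum_j\frac{\rho_j}{l_j-z}.
\]
For the zero row it equals $z/(z+n-1)$. Raising entry $j$ from $c-1$ to $c$
multiplies it by $1-(z-\ct)^{-2}$, where $\ct=c-j$ is the content of the box
$(j,c)$. Call a box positive if $0<c\le\lambda^\flat_j$, and negative if
$\lambda^\flat_j<c\le0$. Then
\[
Q(z)=\frac z{z+n-1}\prod_{\text{positive}}\Bigl(1-\frac1{(z-\ct)^2}\Bigr)
\prod_{\text{negative}}\Bigl(1-\frac1{(z-\ct)^2}\Bigr)^{-1}.
\]

Put $z=R\zeta$ with $\operatorname{Im}\zeta>0$. There are $O(n)$ boxes in all.
The negative ones lie in rows $j\ge(1-\beta_1^--o(1))n$, so their product tends
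to $1$. A positive box has $\min(j,c)=O(R)$. For large $L$, the positive boxes
outside $[0,LR]^2$ therefore have $|\ct|\ge LR/2$, and they contribute
$O(L^{-2})$ to the logarithm. By Lemma~\ref{lem:shape},
\[
\frac nR\,Q(R\zeta)\longrightarrow
\zeta\exp\Bigl(-\iint_\Omega\frac{dx\,dy}{(\zeta-x+y)^2}\Bigr)
=\zeta+\int\frac{\SC(dx)}{x-\zeta}.
\]
In the last equality, both sides are the reciprocal of the Cauchy transform of
$\SC$. For the left side, this is Kerov's theorem that $\SC$ is the transition
measure of $\Omega$ \cite{Ker93}.

The function $\frac nRQ(R\zeta)$ is a Pick function whose representing measure
is $\gamma^{-1}\sum_j\rho_j\delta_{l_j/R}$. Pointwise convergence of Pick
functions implies vague convergence of their representing measures.
\end{proof}

\subsection{Test points on the first line}

Let $E_m$ be the event that $N_1^+$ has exactly $m$ points and all the other
ingredients of $\xi_1$ vanish. Then
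\[
\Prob(E_m)=\Prob(E_0)\,\frac{\gamma^m}{m!}>0 .
\]

\begin{lemma}[Binomial limit]\label{lem:binomial}
Conditionally on $E_m$, the law of $S_k^{(n)}$ converges to the binomial law
with parameters $m$ and $s$.
\end{lemma}

\begin{proof}
Fix $0\le r\le m$, and put
\[
I_1=\{j:uR+1<l_j<(2-\delta)R\},\qquad
I_2=\{j:-(2-\delta)R<l_j\le uR\}.
\]
Let $V$ be the event that \eqref{eq:good} holds, that the entry deleted from
$\lambda$ is zero, and that $\mu=\lambda^\flat_A$ for a set $A$ consisting of
$r$ indices from $I_1$ and $m-r$ indices from $I_2$.

\medskip\noindent
\textbf{Step 1: A lower bound for $\Prob(V)$.}
Let $V_0$ be the event that the deleted entry is zero and $\mu=\lambda^\flat$.
By Lemma~\ref{lem:cost}(iii), it contains $E_0$. By \eqref{eq:pair}, given
$\lambda$, the probability of a row $\mu\prec\lambda$ is proportional to
$\Dim\mu$.

Assume \eqref{eq:good}. Then the entries indexed by $I_1\cup I_2$ are positive.
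So $\lambda^\flat_A\prec\lambda$ whenever $A\subset I_1\cup I_2$ and $\rho_j>0$
on $A$. By \eqref{eq:weyl},
\[
\Prob(V\mid\lambda)\ge\Prob(V_0\mid\lambda)\,
e_r(\rho_j:j\in I_1)\,e_{m-r}(\rho_j:j\in I_2),
\]
where $e_r$ is the elementary symmetric polynomial.

Put $s_1=\SC([u,2-\delta])$ and $s_2=\SC([-2+\delta,u])$. By
Lemma~\ref{lem:ratios}, the sums of the $\rho_j$ over $I_1$ and $I_2$ tend to
$\gamma s_1$ and $\gamma s_2$. Their largest term tends to zero, since $\SC$ has
no atoms. Consequently
\[
\liminf_n\Prob(V)\ge
\Prob(E_0)\frac{(\gamma s_1)^r(\gamma s_2)^{m-r}}{r!\,(m-r)!}
=\Prob(E_m)\binom mr s_1^rs_2^{m-r}.
\]

\medskip\noindent
\textbf{Step 2: The event $V$ is almost contained in $E_m$.}
Fix an integer $q$. For large $n$, on $V$ the lowered entries have index and
value greater than $q$. Hence, on $V$,
\[
S_q^{(n)}=0,\qquad T_0^{(n)}=T_q^{(n)}=m,\qquad f_1(1)=m .
\]
By Proposition~\ref{prop:blocks}, outside an event of vanishing probability
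these integer variables equal their limits. Then
\[
a_{11}^+=\dots=a_{1q}^+=0,\qquad f_1(t_q)=f_1(\tfrac12)=f_1(1)=m .
\]
These equalities imply $E_m$, unless $a_{1j}^+$ or $b_{1j}^+$ is nonzero for
some $j>q$. Thus
\[
\limsup_n\Prob(V\setminus E_m)\le\sum_{j>q}(\alpha_j^++\beta_j^+).
\]
Since $q$ is arbitrary, $\Prob(V\setminus E_m)\to0$.

\medskip\noindent
\textbf{Step 3: Conclusion.}
On $V$, the indices in $I_1$ are at most $k$ and those in $I_2$ exceed $k$.
Also $\lambda_j=\lambda^\flat_j$ for $j\le k$, by \eqref{eq:good}. Hence
$S_k^{(n)}=r$ on $V$. Combining Steps~1 and~2 and letting $\delta\to0$, we get
\[
\liminf_n\Prob\bigl(S_k^{(n)}=r\bigm|E_m\bigr)\ge\binom mr s^r(1-s)^{m-r}.
\]
The right sides add up to $1$, so they are the limits.
\end{proof}

\begin{proposition}[Recovery of the Poisson zone]\label{prop:poisson}
We have $S_k^{(n)}\to f_1(t(s))$ in probability.
\end{proposition}

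\begin{proof}
Write $U(x)=U_k(t(x))$ for $x\in[0,1]$. This function is nonnegative and weakly
increasing by Lemma~\ref{lem:cost}(i). It is independent of the first letter, so
we may study it by conditioning on $E_m$.

\medskip\noindent
\textbf{Step 1: The cost diverges after $s$.}
Let $s<y<x\le1$ and $K>0$. On $E_m$, formula \eqref{eq:variational} gives
$S_k^{(n)}\ge N_1^+(x)-U(x)$. By independence,
\[
\Prob\bigl(U(x)\le K\bigr)\,\Prob\bigl(N_1^+(x)\ge my+K\bigm|E_m\bigr)
\le\Prob\bigl(S_k^{(n)}\ge my\bigm|E_m\bigr).
\]
Let $n\to\infty$ and then $m\to\infty$. The second factor on the left tends to
$1$. The right side tends to $0$, by Lemma~\ref{lem:binomial}. Hence
$U(x)\to\infty$.

\medskip\noindent
\textbf{Step 2: The cost vanishes before $s$.}
On $E_1$, the single point $x$ of $N_1^+$ is uniform on $[0,1]$. If $\mu_k\ge1$,
then \eqref{eq:variational} and Lemma~\ref{lem:cost} show that $S_k^{(n)}=1$ is
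possible only when $U(x)=0$. By Lemma~\ref{lem:binomial},
\[
\liminf_n\int_0^1\Prob\bigl(U(x)=0\bigr)\,dx\ge s .
\]
The integrand is weakly decreasing in $x$, and by Step~1 it tends to $0$ for
$x>s$. It therefore tends to $1$ for every $x<s$.

\medskip\noindent
\textbf{Step 3: Conclusion.}
Let $0<x<s<x'<1$. With probability tending to one, $U(x)=0$, and both $U(x')$
and $\mu_k$ exceed $f_1(\frac12)=\max f_1$. By Lemma~\ref{lem:cost}, the times
$\tau\ge t(x')$ then give negative values in \eqref{eq:variational}. It follows
that
\[
f_1(t(x))\le S_k^{(n)}\le f_1(t(x')).
\]
Both bounds equal $f_1(t(s))$ unless $N_1^+$ has a point in $[x,x']$. The
probability of this is at most $\gamma(x'-x)$, which is arbitrarily small.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gue} and~\ref{thm:main}}
\label{subsec:proofs}

Parts (a) and (b) of Theorem~\ref{thm:main} follow from
Proposition~\ref{prop:blocks}. Parts (c) and (d) are
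Propositions~\ref{prop:brownian} and~\ref{prop:poisson}. The lines $f_i^*$ are
the lines of the model with the two signs exchanged, so Lemma~\ref{lem:basic}
gives (e).

The paths $B_1$ and $N_1^\pm$ are almost surely determined by their values at
rational $s\in(0,1)$. A limit in probability of measurable functions of $P$ is
almost surely a measurable function of $P$. Hence there is a measurable map
$\Psi$ with $\xi_1=\Psi(P)$ almost surely. By Theorem~\ref{thm:hom}, almost
surely $\xi_i=\Psi(J^{i-1}(P))$ for all $i$. So the homomorphism $\RSK$ has a
measurable inverse almost everywhere, which proves Theorem~\ref{thm:main}.

In the GUE, the first row of the matrix is independent of the remaining minor,
and its law is invariant under unitary conjugation of that minor. By
\eqref{eq:pair}, it follows that
$\E[\Lambda_k(\lambda)\mid\mu]=\varphi_k(\mu)$. Theorem~\ref{thm:gue} is
therefore the case $\alpha^\pm=0$, $\sigma=1$ of part (c). \qed

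\section{Open problems}\label{sec:open}

\subsection{Centering and rate of convergence}

The centering in Theorem~\ref{thm:gue} depends on $\mu$. Can
$\E[S_k^{(n)}\mid\mu]$ be replaced by the number $\E S_k^{(n)}$? Does the
convergence hold almost surely, uniformly in $s$? Our proof gives no rate. It
would be interesting to know how many rows of the pattern are needed to
determine $B_1$ to a given accuracy.

\subsection{Other corner processes}

Promotion preserves our measures because a row is uniformly distributed given
its two neighbours. This fails for the corners of real symmetric matrices, and
more generally for the Gaussian $\beta$-corners process with $\beta\ne2$. Do
these processes also arise from independent Brownian motions by an invertible
map, with row $n$ depending only on the first $n$ motions?

\end{document}
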